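\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[height=22.7cm,width=17cm,hmarginratio={1:1}]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\e}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\p}{\partial}
\newcommand{\F}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\K}{\mathcal K}
\newcommand{\E}{\mathcal E}
\newcommand{\R}{\mathcal R}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{Summing the Gromov--Witten invariants of the Riemann sphere over all genera}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Dubrovin, Yang and Zagier identified the stationary $k$-point function of $\mathbb P^1$ with the asymptotic expansion of an expression in Bessel functions. We make this identity exact: for collinear arguments, their expression is the Borel sum of the genus expansion. We find the largest complex domain on which the expansion holds in all directions, and prove error bounds there that are uniform in $k$ and in the genus. The uniformity allows us to sum over $k$ as well. On an infinite-dimensional ball of couplings the stationary free energy is Borel summable, and its sum is the logarithm of a convergent sum over partitions. We also compute the Stokes jumps of the $k$-point functions.
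\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Statements of the main results}

\subsection{The $k$-point functions of $\mathbb P^1$}
Let $\omega$ be the point class of $\mathbb P^1$. The stationary Gromov--Witten (GW) invariants
$$\langle\tau_{i_1}\cdots\tau_{i_k}\rangle_{g,d}=\int_{[\overline{\mathcal M}_{g,k}(\mathbb P^1,d)]^{\rm virt}}\prod_{j=1}^k\psi_j^{i_j}\,{\rm ev}_j^*\omega$$
can be nonzero only if $\sum i_j=2g-2+2d$. Put
$$H_k^{[g]}(\la_1,\dots,\la_k)=\sum_{d\ge1}\ \sum_{i_1,\dots,i_k\ge0}\langle\tau_{i_1}\cdots\tau_{i_k}\rangle_{g,d}\prod_{j=1}^k\frac{(i_j+1)!}{\la_j^{i_j+2}}\,.$$
Degree zero contributes only for $k=1$ and is left out (see Section~\ref{s7}). The degree variable $q$ has been set to~$1$; any $q\in\CC^*$ is recovered by scaling.

Write $\ZZ'=\ZZ+\frac12$ and $E=\diag(1,0)$. The analytic matrix resolvent of \cite{DYZ} is
\begin{equation}\label{B}
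B(z;s)=\frac{\pi s}{\cos\pi z}\begin{pmatrix}J_{z-\frac12}(2s)\\ J_{z+\frac12}(2s)\end{pmatrix}\bigl(J_{-z-\frac12}(2s),\ J_{-z+\frac12}(2s)\bigr).
\end{equation}
It has trace $1$, and its entries are the hypergeometric series
\begin{equation}\label{Bser}
B_{11}=1+\frac12\sum_{m\ge1}\binom{2m}m\frac{s^{2m}}{(z-m+\frac12)_{2m}},\quad
B_{21}(z)=-B_{12}(z+1)=\sum_{m\ge0}\binom{2m}m\frac{s^{2m+1}}{(z-m+\frac12)_{2m+1}}.
\end{equation}
The analytic $k$-point functions are $H_1(z;s)=2\int_0^s(B_{11}-1)\,ds/s$ and, for $k\ge2$,
\begin{equation}\label{Hk}
H_k(z_1,\dots,z_k;s)=-\sum_{\sigma\in S_k/C_k}\frac{\tr\,B(z_{\sigma(1)};s)\cdots B(z_{\sigma(k)};s)}{\prod_{j=1}^k(z_{\sigma(j)}-z_{\sigma(j+1)})}-\frac{\delta_{k,2}}{(z_1-z_2)^2},
\end{equation}
with indices modulo $k$. They are regular on the diagonals. Set $\HH_k=\e^{2-2k}H_k\bigl(\frac{\la_1}\e,\dots,\frac{\la_k}\e;\frac1\e\bigr)$. The main theorem of \cite{DYZ} states that
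\begin{equation}\label{DYZ}
\HH_k=\sum_{g\ge0}\e^{2g}H_k^{[g]}\qquad\text{after formal expansion in }\la_1^{-1},\dots,\la_k^{-1}.
\end{equation}
This was conjectured in \cite{DY2} and also proved in \cite{M}. Its extension to orbifold lines \cite{HY,AHY} is again an identity of formal series.

In \cite[Theorem 7.A]{DYZ} the right side of \eqref{DYZ} is obtained as the asymptotic expansion of the left side, for fixed $k$, real $\la_j>2$ and $\e\to0^+$ (one has to avoid the poles). That paper ends by asking what happens in other sectors. Since the series diverges, these results do not say whether the GW invariants single out the function $\HH_k$. We show that they do.

\subsection{The matrix resolvent as a Kapteyn series}
For $\la\notin[-2,2]$ write $\la=2\cosh\rho$ with $\re\rho>0$, and define
$$\Omega(\la)=e^{\tanh\rho-\rho},\qquad \K=\{|\Omega|<1\},\qquad \K_r=\{|\Omega|\le r\}\ \ (0<r<1),\qquad \E=\CC\setminus\K .$$
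The set $\E$ is compact and contains the disc $|\la|\le2$. It meets the real axis in $[-2,2]$ and the imaginary axis in $|\la|\le3.0177\ldots$. Let
$$N_z(s)=\begin{pmatrix}J_{z-\frac12}(2s)\\ J_{z+\frac12}(2s)\end{pmatrix}\bigl(J_{z+\frac12}(2s),\ -J_{z-\frac12}(2s)\bigr).$$

\begin{thm}\label{T1}
For $\e\in\CC^*$ and $\la\in\K\setminus\e\ZZ'$ we have
\begin{equation}\label{Kap}
B\Bigl(\frac\la\e;\frac1\e\Bigr)=E+\sum_{l\in\ZZ'}\frac{N_l(l/\la)}{\la-\e l}\,.
\end{equation}
The numerators decay exponentially in $|l|$, uniformly on each $\K_r$.
\end{thm}

\noindent The proof is in Section~\ref{s3}. The numerators do not depend on $\e$. So the coefficient of $\e^j$ in the expansion of $B-E$ is $\la^{-j-1}\sum_l l^jN_l(l/\la)$, and \eqref{Hk} becomes a closed formula in each genus.

\subsection{Uniform asymptotics and Borel sums}
A function $f$ is the {\it Borel sum} of $\sum c_j\e^j$ in the direction $\theta$ if the series $\hat f(\xi)=\sum c_j\xi^j/j!$ converges near $0$, continues along $e^{i\theta}\mathbb R_+$ with at most exponential growth, and $f(\e)=\e^{-1}\int_0^{e^{i\theta}\infty}e^{-\xi/\e}\hat f(\xi)\,d\xi$ for large $\re(e^{i\theta}/\e)$.

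\begin{thm}\label{T2}
{\rm(a)} For each $r<1$ there are $C,c>0$ such that
\begin{equation}\label{unif}
\Bigl|\HH_k-\sum_{g<h}\e^{2g}H_k^{[g]}\Bigr|\le C^k\,k!\,\biggl(C^h(2h)!\,|\e|^{2h}+e^{-c/|\e|}\prod_{j=1}^k\Bigl(1+\frac1{\dist(\la_j,\e\ZZ')}\Bigr)\biggr)
\end{equation}
for all $k\ge1$, $h\ge0$, $\e\in\CC^*$ and $\la_1,\dots,\la_k\in\K_r\setminus\e\ZZ'$.

{\rm(b)} If $\la_1,\dots,\la_k\in\K$ lie on a line $\Lambda$ through $0$, then $\HH_k$ is the Borel sum of $\sum_g\e^{2g}H_k^{[g]}$ in the two directions perpendicular to $\Lambda$. This applies in particular to all real $\la_j$ with $|\la_j|>2$.
\end{thm}

Neither the domain nor the factorial can be improved.

\begin{prop}\label{P1}
{\rm(a)} Let $O$ be an open set meeting $\E$. No bound $|\HH_1|\le C|\e|^{-p}$ holds for all $\la\in O$ and all small $\e$ with $\dist(\la/\e,\ZZ')\ge\frac14$.
{\rm(b)} For $\la>2$ we have $H_1^{[g]}(\la)\ge\la^{-4g-2}(2g)!$.
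\end{prop}

\noindent Both statements are proved in Section~\ref{s5}. Factorial bounds on the {\it coefficients} are known for topological recursion in general \cite{BEG}, and determinantal formulas were combined with Borel analysis in \cite{EGGGL} to study intersection numbers. The content of \eqref{unif} is the bound on the {\it remainder}, with constants independent of $k$.

\subsection{The free energy}
We encode the couplings in a function $V$, holomorphic at $0$, by $t_i=V^{(i+1)}(0)$. Put
$$\F_{g,d}(V)=\Bigl\langle\exp\sum_{i\ge0}t_i\tau_i\Bigr\rangle_{g,d},\qquad \F_g(V)=\sum_{d\ge1}\F_{g,d}(V).$$
Each $\F_{g,d}$ is $e^{dt_0}$ times a polynomial in $t_1,t_2,\dots$. For a bounded function $V$ on $\e\ZZ'$, the sum over partitions
\begin{equation}\label{Z}
Z(V;\e,q)=\sum_\mu\Bigl(\frac{\dim\mu}{|\mu|!}\Bigr)^2\Bigl(\frac q{\e^2}\Bigr)^{|\mu|}\exp\frac1\e\sum_{i\ge1}\Bigl[V\bigl(\e(\mu_i-i+\tfrac12)\bigr)-V\bigl(\e(\tfrac12-i)\bigr)\Bigr]
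\end{equation}
converges absolutely, because $\sum_{|\mu|=d}(\dim\mu)^2=d!$. Its logarithm is defined by continuation along $q\in[0,1]$, starting from the value $0$.

\begin{thm}\label{T3}
Let $U$ be a bounded open neighbourhood of $\E$. There are $\delta,C>0$ with the following properties.

{\rm(a)} Let $\e\in\CC^*$, and let $V:U\cup\e\ZZ'\to\CC$ be holomorphic on $U$ with $\sup|V|\le\delta$. Then the series $\F_g(V)$ converge, $Z(V;\e,q)\neq0$ for $0\le q\le1$, and
\begin{equation}\label{free}
\Bigl|\e^2\log Z(V;\e,1)-\sum_{g<h}\e^{2g}\F_g(V)\Bigr|\le C^{h+1}(2h)!\,|\e|^{2h}\qquad(h\ge0).
\end{equation}

{\rm(b)} Let $\Lambda$ be a line through $0$, and let $V$ be holomorphic with $|V|\le\delta$ on $U\cup(\CC\setminus\Lambda)$. Then $\e^2\log Z(V;\e,1)$ is the Borel sum of $\sum_g\e^{2g}\F_g(V)$ in the two directions perpendicular to $\Lambda$.
\end{thm}

\noindent This is the central result, and Theorem~\ref{T2} is deduced from it. The formal relation between \eqref{Z} and GW theory is due to Okounkov and Pandharipande \cite{OP}; for the formal large-partition expansion see \cite{E}. For complex $\e$ the weights in \eqref{Z} are not positive, and the cancellation is severe. For $V=0$ and imaginary $\e$, the sum is $e^{-1/|\e|^2}$ while the sum of absolute values is $e^{1/|\e|^2}$.

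For example, let $V(x)=\int\frac{d\nu(\la)}{\la-x}$, where $\nu$ has a small smooth density with compact support in $\Lambda\setminus\overline U$. By \eqref{cum} below, the Borel sum in (b) is then $1+\sum_{k\ge1}\frac1{k!}\int\HH_k\,d\nu^{\otimes k}$, and this series converges.

\subsection{The other directions}
For $\la\in\K$ choose $\log\la$, take $\rho=\log\la+\log\frac12\bigl(1+\sqrt{1-4/\la^2}\bigr)$, and put
$$a_m=a_m(\la)=2(\rho-\tanh\rho)+2\pi im\qquad(m\in\ZZ).$$
Then $\re a_m>0$. Let $z=\la/\e$ with $|\arg z|<\pi$, and let $s=1/\e$ with $\log s=\log z-\log\la$.

\begin{thm}\label{T4}
In every direction strictly between those of $\la a_m$ and $\la a_{m+1}$, the $\e$-expansion of \eqref{Kap} has the Borel sum
\begin{equation}\label{Bm}
B^{\langle m\rangle}=B(z;s)+2\pi i\,(-1)^m\frac{e^{-2\pi imz}}{1+e^{2\pi iz}}\;sN_z(s).
\end{equation}
The jump across the direction of $\la a_m$ is therefore $B^{\langle m\rangle}-B^{\langle m-1\rangle}=2\pi i(-1)^me^{-2\pi imz}sN_z(s)$. The opposite directions follow from $B(-z;-s)=\diag(1,-1)\,B(z;s)^T\diag(1,-1)$.

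For $k\ge2$ and distinct $\la_j\in\K$, the series $\sum_g\e^{2g}H_k^{[g]}$ is Borel summable in every direction outside the lines $\mathbb R\,\la_ja_m(\la_j)$ and $\mathbb R\,i\la_j$. Its sum is obtained from $\HH_k$ by replacing each $B$ in \eqref{Hk} by its Borel sum.
\end{thm}

\noindent The proof is in Section~\ref{s6}. The directions in Theorem~\ref{T2}(b) are exactly those at which the Stokes rays accumulate. Such a family of rays is familiar from the WKB analysis of Bessel's equation \cite{GMN,FIMS}. The Stokes phenomenon for $z\to\infty$ at fixed $\e$ was studied in \cite{BR}.

\subsection{Organization of the paper}
In Section~\ref{s2} we write the Toda flow as a differential equation for the residues of the matrix resolvent. Section~\ref{s3} treats the Kapteyn series. In Section~\ref{s4} we bound the terms of degree at most $c/|\e|$. In Section~\ref{s5} we show that these terms approximate the exact solution, and we deduce Theorems~\ref{T2} and~\ref{T3}. Section~\ref{s6} concerns the Stokes jumps and Section~\ref{s7} contains remarks. The letters $C,c$ denote positive constants that may change from line to line, and $|\cdot|$ is the operator norm on matrices.

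\section{The Toda lattice and a flow on residues}\label{s2}

\subsection{Known results}
Let $V$ be a polynomial with formal coefficients and $V(0)=0$. Let $\F^{\rm s}$ be the free energy with couplings $x\tau_0(1)+\sum t_i\tau_i(\omega)$ and weights $\e^{2g-2}q^d$. The string equation and the degree-zero invariants give
$$\e^2\F^{\rm s}=\frac{\e\p_x}{2\sinh(\e\p_x/2)}\int_0^xV+\sum_{d\ge1}q^df_d(x),\qquad f_d(0)=\sum_g\e^{2g}\F_{g,d}(V).$$
The divisor equation gives $\p_{t_0}f_d=df_d$. By \cite{OP},
\begin{equation}\label{OP}
\e^2\log Z(V;\e,q)=\sum_{d\ge1}q^df_d(0).
\end{equation}
Define
$$v=\e\p_{t_0}\bigl(\F^{\rm s}(x+\e)-\F^{\rm s}(x)\bigr),\qquad w=q\exp\bigl(\F^{\rm s}(x+\e)-2\F^{\rm s}(x)+\F^{\rm s}(x-\e)\bigr).$$
Let $L$ be the tridiagonal $\ZZ\times\ZZ$ matrix with $L_{j,j+1}=1$, $L_{jj}=v(j\e)$ and $L_{j,j-1}=w(j\e)$. The Toda theorem \cite{OP,DZ} (see \cite[\S2]{DYZ}) says that $w=\e^2\p_{t_0}^2\F^{\rm s}$ and $\e\p_{t_i}L=[(L^{i+1})_+,L]/(i+1)!$. Put $\Delta\varphi(x)=\e^{-2}(\varphi(x+\e)-2\varphi(x)+\varphi(x-\e))$. Expanding in $q$, we find
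\begin{equation}\label{rec}
\begin{gathered}
w=\sum_{d\ge1}q^dw_d=q\exp\sum_{d\ge0}q^du_d,\qquad u_0=\frac{V(x+\frac\e2)-V(x-\frac\e2)}\e,\qquad u_d=\frac{\Delta w_d}{d^2}\quad(d\ge1),\\
f_d=\frac{w_d}{d^2},\qquad v=x+\frac\e2+\sum_{d\ge1}q^d\,\frac{w_d(x+\e)-w_d(x)}{d\,\e}.
\end{gathered}
\end{equation}
This recursion determines all the terms, and we use it to define them for non-polynomial $V$. At $x\in\e\ZZ$ each term involves only finitely many values of $V$, all on $\e\ZZ'$.

With $G=\sum_{p\ge0}L^p\la^{-p-1}$, the matrix resolvent of $L$ at the site $0$ is
\begin{equation}\label{res}
\R(\la)=\begin{pmatrix}1+G_{0,-1}&-w(0)\,G_{0,0}\\ G_{-1,-1}&-G_{0,-1}\end{pmatrix}.
\end{equation}
Write $X^\flat=\diag(0,X_{21})$. By \cite[\S2.2]{DY1}, the resolvent for the potential $tV$ satisfies
\begin{equation}\label{lax}
\e\,\p_t\R=\bigl[(V\R)_++({\rm res}\,V\R)^\flat,\ \R\bigr].
\end{equation}
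Here $V=V(\la)$, $(\cdot)_+$ is the polynomial part in $\la$, and res is the coefficient of $\la^{-1}$. A constant term in $V$ adds a scalar to the first argument of the bracket, so it may be allowed.

By \cite[Theorems 2--4]{DYZ} and scaling, the value of $\R$ at $t=0$ is the expansion at $\la=\infty$ of
$$B_q(\la)=\diag(\kappa,1)\,B\Bigl(\frac\la\e;\frac\kappa\e\Bigr)\diag(\kappa,1)^{-1},\qquad\kappa=\sqrt q .$$

\subsection{The flow on residues}
By \eqref{B} and $J_{-n}=(-1)^nJ_n$, the residue of $B(z;s)$ at $z=l\in\ZZ'$ is $sN_l(s)$. Define
$$A_l(s;q)=\begin{pmatrix}\kappa J_-J_+&-qJ_-^2\\ J_+^2&-\kappa J_-J_+\end{pmatrix},\qquad J_\pm=J_{l\pm\frac12}(2\kappa s).$$
This matrix is entire in $q$ and divisible by $q^{|l|-1/2}$, and $A_l(s;1)=N_l(s)$. By \eqref{Bser}, every Taylor coefficient in $q$ of an entry of $B_q-E$ is a constant divided by a nonempty product of distinct factors $\la-\e l$. Partial fractions in $\la$ give
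\begin{equation}\label{ML}
B_q(\la)=E+\sum_{l\in\ZZ'}\frac{A_l(1/\e;q)}{\la-\e l},
\end{equation}
a form of Newberger's sum rule \cite{Ne}. The rearrangement is justified by the bound
\begin{equation}\label{abs}
\text{(sum of the moduli of the Taylor terms of $J_n(y)$)}\ \le\ |y/2|^ne^{|y|}/n!\qquad(n\ge0).
\end{equation}

Now let $V$ be a bounded function on a set containing $\e\ZZ'$. For a matrix function $X(\la)=X_\infty+\sum_lX_l/(\la-\e l)$ with $\sum|X_l|<\infty$, put
\begin{equation}\label{P}
P[X](\la)=V(\la)X_\infty+\sum_{l\in\ZZ'}\Bigl(\frac{V(\la)-V(\e l)}{\la-\e l}X_l+V(\e l)X_l^\flat\Bigr),
\end{equation}
where the quotient is read as $0$ if $\la=\e l$. Consider the following system of Garnier type for $R=E+\sum_lR_l/(\la-\e l)$:
\begin{equation}\label{ode}
\e\,\p_tR_l=\bigl[P[R](\e l),\,R_l\bigr],\qquad R|_{t=0}=B_q .
\end{equation}
This is a polynomial differential equation in the Banach space $\ell^1$. So its solution is holomorphic in $(t,q)$ and continues as long as it stays bounded. Off the lattice,
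$$P[R](\la)=V(\la)R(\la)-\sum_l\frac{V(\e l)R_l}{\la-\e l}+\sum_lV(\e l)R_l^\flat .$$
Expanding the commutator with $R(\la)$ in partial fractions and using \eqref{ode}, we obtain
\begin{equation}\label{ode2}
\e\,\p_tR(\la)=\bigl[P[R](\la),\,R(\la)\bigr]\qquad(\la\notin\e\ZZ').
\end{equation}

\begin{lemma}\label{L1}
Write $R=\sum_dq^dR^{(d)}$ near $(t,q)=(0,0)$. Each $R^{(d)}$ is entire in $t$ and rational in $\la$, with poles only at the points $\e l$ with $|l|\le d+\frac12$. Its expansion at $\la=\infty$ is the coefficient of $q^d$ in \eqref{res} for the potential $tV$. Moreover, with $W=-\sum_l(R_l)_{12}$, $\vartheta=q\p_q$ and $Z=Z(tV;\e,q)$, we have
\begin{equation}\label{bil}
\e^2\bigl(Z\,\vartheta^2Z-(\vartheta Z)^2\bigr)=WZ^2 .
\end{equation}
\end{lemma}

\begin{proof}
The equation for $R_l$ is linear and homogeneous in $R_l$, so $R_l$ remains divisible by $q^{|l|-1/2}$. This locates the poles. It also shows that $R^{(d)}$ depends on only finitely many lattice values of $V$. The same holds for each coefficient of $q^d\la^{-p}$ in \eqref{res} and of $q^d$ in $Z$. By interpolation we may therefore take $V$ to be a polynomial and work with formal series in $t$ and $q$.

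For polynomial $V$, equation \eqref{ode2} is \eqref{lax}. It determines the Taylor coefficients in $t$ from the initial value, so $R=\R$. In particular $W=w(0)$, and \eqref{bil} follows from \eqref{OP} and \eqref{rec}. Finally, the Laurent coefficients of $R^{(d)}$ are entire in $t$ by \eqref{rec}, and finitely many of them determine its residues linearly.
\end{proof}

\section{The Kapteyn series. Proof of Theorem~\ref{T1}}\label{s3}

We first describe the domain. With $\alpha=\re\rho$ we have $\log|\Omega|=2|\la|^{-2}\sinh2\alpha-\alpha$. This is positive for non-real $\la$ with $|\la|\le2$. For $|\la|>2$ and $\zeta=2/\la$,
$$\Omega=\frac{\zeta\,e^{\sqrt{1-\zeta^2}}}{1+\sqrt{1-\zeta^2}},\qquad \frac{d\log\Omega}{d\log\zeta}=\sqrt{1-\zeta^2}.$$
The last expression has positive real part. So $\Omega$ is starlike and univalent in $|\zeta|<1$, and $|\Omega|$ decreases strictly as $\la$ moves outwards along a ray. It follows that $\Omega$ maps $\K\cup\{\infty\}$ conformally onto the unit disc. It also follows that $\la/\kappa\in\K_r$ whenever $\la\in\K_r$ and $0<\kappa\le1$.

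Kapteyn's inequality \cite[\S8.7]{W} states that $|J_n(2n/\la)|\le|\Omega(\la)|^n$ for integers $n\ge1$ and $|\la|>2$. Apply it with $n=|l\pm\frac12|$ at the point $n\la/|l|$. If $\la\in\K_r$ and $|l|$ is large, this point lies in a fixed $\K_{r'}$ with $r'<1$. Hence $|J_{l\pm1/2}(2l/\la)|\le Ce^{-c|l|}$ on $\K_r$, which is the decay claimed in Theorem~\ref{T1}.

When $l\pm\frac12\ne0$ this function vanishes at $\la=\infty$, and the maximum principle improves the bound by a factor $1/|\la|$. Replace $\la$ by $\la/\kappa$ and use that $J_0$ is even. This gives
\begin{equation}\label{dec}
|A_l(l/\la;q)-A_l(l/\la;0)|\le Cq\,e^{-c|l|}\qquad(\la\in\K_r,\ 0\le q\le1).
\end{equation}
Note that $A_l(\,\cdot\,;0)=0$ for $l\neq-\frac12$.

Now regard a Taylor coefficient in $q$ of $B_q(\la)-E$ as a rational function of $\e$. By \eqref{Bser} it vanishes at $\e=\infty$ and has only simple poles, at points $\e=\la/l$. Its polar parts are read off from \eqref{ML} by putting $\e=\la/l$ in the numerators. Therefore
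\begin{equation}\label{Kapq}
B_q(\la)=E+\sum_{l\in\ZZ'}\frac{A_l(l/\la;q)}{\la-\e l}
\end{equation}
as power series in $q$. By \eqref{abs} the double series converges absolutely for $0\le q\le1$ and large $|\la|$. By \eqref{dec} the identity then continues analytically to $\K\setminus\e\ZZ'$. The case $q=1$ is \eqref{Kap}. \qed

\section{Estimates in low degree}\label{s4}

We apply the method of majorants to \eqref{rec}. The majorant is a simple wave of the dispersionless Toda equation. For $V=\sum V_jx^j$ put $\psi(x)=\sum j|V_j|x^{j-1}$.

\begin{lemma}\label{L2}
Let $\eta>0$, $b=2+6\eta$ and $q_*=(1+\eta/2)^2$. There are $\delta_1,C>0$, depending only on $\eta$, such that the following holds if $\psi(b)\le\delta_1$ and $(d+2)|\e|\le\eta$:
\begin{equation}\label{low}
|f_d(0)|\le Cq_*^{-d},\qquad |R^{(d)}(\la)|\le Cq_*^{-d}\quad(|\la|\ge b,\ |t|\le1).
\end{equation}
The function $f_d(0)$ is even and holomorphic in this disc of $\e$, and its Taylor coefficients are the $\F_{g,d}(V)$.
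\end{lemma}

\begin{proof}
Since $tV$ satisfies the same hypothesis as $V$, we may take $t=1$. Choose $\delta_1$ with $(2+\eta)e^{\delta_1/2}\le2+2\eta$ and $q_*(e^{\delta_1}-1)\le\eta^2$. Let $\bar u=\sum_j\bar u_j(x)y^j$ be the power series solving
$$\bar u=\psi\bigl(x+y\,e^{\bar u/2}\bigr),$$
and put $\bar w=e^{\bar u}=\sum_j\bar w_j(x)y^j$. Iterating this equation from $\bar u=0$ shows that $\bar u$ has nonnegative coefficients, and that $\bar u\le\delta_1$ at $(x,y)=(4\eta,2+\eta)$. Differentiation gives $\p_y\bar u=e^{\bar u/2}\p_x\bar u$, and hence $\p_y^2\bar u=\p_x^2\bar w$. In other words,
$$(j+2)(j+1)\,\bar u_{j+2}=\bar w_j''.$$

Let $\ll$ denote coefficientwise majorization in $x$. We claim that, for $(d+1)|\e|\le\eta$,
\begin{equation}\label{maj}
u_d(x)\ll4^d\,\bar u_{2d}\bigl(x+(d+1)|\e|\bigr),\qquad w_{d+1}(x)\ll4^d\,\bar w_{2d}\bigl(x+(d+1)|\e|\bigr).
\end{equation}
We use the formulas
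\begin{equation}\label{int}
u_0(x)=\int_{-1/2}^{1/2}V'(x+\tau\e)\,d\tau,\qquad\Delta\varphi(x)=\int_{-1}^1(1-|\tau|)\,\varphi''(x+\tau\e)\,d\tau .
\end{equation}
The first gives the claim for $u_0$. The claims for $u_0,\dots,u_d$ imply the one for $w_{d+1}$, by exponentiation. The second formula then gives
$$u_{d+1}\ll\frac{4^d}{(d+1)^2}\,\bar w_{2d}''\bigl(x+(d+2)|\e|\bigr)\ll4^{d+1}\,\bar u_{2d+2}\bigl(x+(d+2)|\e|\bigr).$$
This proves \eqref{maj}. Formulas \eqref{int} also show that $f_d$ is even and holomorphic in $\e$. Each of its Taylor coefficients involves finitely many derivatives of $V$, so it equals $\F_{g,d}(V)$ as in the polynomial case.

Fix $n$ with $(n+2)|\e|\le\eta$. For a series $\varphi=\sum\varphi_dq^d$ put $\|\varphi\|_n=\sum_{d\le n}|\varphi_d|q_*^d$; this seminorm is submultiplicative. By convexity, $\p_x\bar w(2\eta,2+\eta)\le(e^{\delta_1}-1)/\eta$. So \eqref{rec} and \eqref{maj} give, for $|x|\le\eta$,
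$$\|w(x)\|_n\le q_*\,\bar w(2\eta,2+\eta)\le(1+\eta)^2,\qquad \|v(x)\|_n\le2\eta+q_*\,\p_x\bar w(2\eta,2+\eta)\le3\eta .$$
The first inequality bounds $f_n(0)$.

For $i,j\in\{-1,0\}$, the entry $(L^p)_{ij}$ is a sum over paths of length $p$ whose steps have weights $1$, $v$ and $w$. Since $w$ is divisible by $q$, only paths with at most $n$ downward steps contribute to $\|\cdot\|_n$. These paths visit only sites $j'$ with $|j'\e|\le(n+1)|\e|\le\eta$. Hence
$$\|(L^p)_{ij}\|_n\le(1+\eta)\bigl(3\eta+2(1+\eta)\bigr)^p=(1+\eta)(b-\eta)^p .$$
By \eqref{res} and Lemma~\ref{L1}, summing over $p$ gives the bound on $R^{(n)}$.
\end{proof}

\section{Proofs of the uniform estimates}\label{s5}

\subsection{Truncation in the degree}
Fix $U$ as in Theorem~\ref{T3}. Choose $r_1<r_2<r_3<1$ so that the closure of $\CC\setminus\K_{r_1}$ lies in $U$. Let $b=\min_{\K_{r_3}}|\la|>2$, and define $\eta$ and $q_*$ as in Lemma~\ref{L2}. The disc $|x|\le b$ is a compact subset of $U$. So $\psi(b)\le C\sup_U|V|$, and Lemma~\ref{L2} applies for small $\delta$. Put
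$$n=\lfloor\eta/(2|\e|)\rfloor-2 .$$

\begin{prop}\label{P2}
There are $\delta,\e_0,c,C>0$ such that the following holds for $0<|\e|\le\e_0$ and $V$ as in Theorem~{\rm\ref{T3}(a)}. The sum $Z(V;\e,q)$ has no zeros for $q\in[0,1]$, and
$$\Bigl|\e^2\log Z(V;\e,1)-\sum_{d=1}^nf_d(0)\Bigr|\le Ce^{-c/|\e|}.$$
\end{prop}

\noindent Truncation at a degree proportional to the large parameter is also used in \cite{No}, for unitary matrix integrals. Here we control the truncation error through the stability of \eqref{ode}.

\begin{proof}
Let $t,q\in[0,1]$, and put $\widetilde R=\sum_{d\le n}q^dR^{(d)}$ and $D=R-\widetilde R$. The constants in Steps 1--3 do not depend on $\delta$, once $\delta$ is small enough for Lemma~\ref{L2}.

{\it Step 1: a norm.} The annulus $r_1\le|\Omega|\le r_2$ contains $O(1/|\e|)$ points of $\e\ZZ'$. So some level curve $\Gamma=\{|\Omega|=r\}$ in it has distance at least $c|\e|$ from $\e\ZZ'$. Call $l$ {\it outer} if $\e l$ lies outside $\Gamma$, and set
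$$\|X\|=|X_\infty|+\max_\Gamma|X|+\sum_{l\ \rm outer}|X_l| .$$
The finitely many other residues are integrals of $X$ over $\Gamma$ against Lagrange polynomials. So for fixed $\e$ this norm is equivalent to the $\ell^1$ norm.

By the residue theorem, the non-outer terms of the sum in \eqref{P} add up to
$$\frac1{2\pi i}\oint_\Gamma\Bigl(\frac{V(\la)-V(x)}{\la-x}X(x)+V(x)X(x)^\flat\Bigr)dx .$$
The curve $\Gamma$ has bounded length and stays at a fixed distance from $\p U$. Hence a difference quotient of $V$ is at most $C\delta$ if one of its two points lies on $\Gamma$. Between two lattice points it is at most $2\delta/|\e|$. Therefore
\begin{equation}\label{Pb}
\max_\Gamma|P[X]|\le C\delta\|X\|,\qquad
|P[X](\e l)|\le C\delta\Bigl(\|X\|+\frac1{|\e|}\sum_{l'\ \rm outer}|X_{l'}|\Bigr)\quad(l\text{ outer}).
\end{equation}

{\it Step 2: $\widetilde R$ almost solves the equation.} By Lemmas~\ref{L1} and~\ref{L2}, for $d\le n$ the function $R^{(d)}$ has no outer poles and $\|R^{(d)}\|\le Cq_*^{-d}$. In particular $\|\widetilde R\|\le C$. The coefficients of $q^d$ in \eqref{ode2} are identities for all $t$. They give, on $\Gamma$,
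\begin{equation}\label{err}
S:=\bigl[P[\widetilde R],\widetilde R\bigr]-\e\p_t\widetilde R=\sum_{d,d'\le n<d+d'}q^{d+d'}\bigl[P[R^{(d)}],R^{(d')}\bigr],\qquad|S|\le Cq\,e^{-c/|\e|}.
\end{equation}

{\it Step 3: the initial error.} We show that
\begin{equation}\label{init}
\|D\|\le Cq\,e^{-c/|\e|}\qquad\text{at }t=0 .
\end{equation}
An outer residue of $B_q$ equals $A_l(l/\la;q)$ with $\la=\e l\in\K_{r_2}$, and then $|l|>2/|\e|$. So \eqref{dec} bounds the sum of the outer residues.

Let $B'$ be the right side of \eqref{Kapq} with the sum restricted to $|l|<n+1$. By \eqref{dec} we have $|B_q-B'|\le Cq|\e|^{-1}e^{-cn}$ on $\Gamma$.

The difference $B'-\widetilde R$ is holomorphic on $\K_{r_3}\cup\{\infty\}$. It is at most $Cq$ there, by \eqref{dec} and \eqref{low}. The terms omitted from $B'$ are divisible by $q^{n+1}$, so $\widetilde R$ is the Taylor polynomial of degree $n$ of $B'$ in $q$. By the form of $A_l$, the coefficient of $q^d$ in $B'$ is $O(\la^{1-2d})$. Hence $B'-\widetilde R=O(\la^{-2n-1})$ at infinity. The maximum principle for $(B'-\widetilde R)\,\Omega^{-2n}$ now gives $|B'-\widetilde R|\le Cq(r_2/r_3)^{2n}$ on $\Gamma$. This proves \eqref{init}.

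{\it Step 4: stability.} By \eqref{ode}, \eqref{ode2} and \eqref{err},
$$\e\p_tD=[P[R],D]+[P[D],\widetilde R]+S\quad\text{on }\Gamma,\qquad\e\p_tD_l=[P[R](\e l),D_l]\quad(l\text{ outer}).$$
The outer residues of $R$ are those of $D$. So, as long as $\|D\|\le|\e|$, \eqref{Pb} shows that $|P[R]|\le C\delta$ on $\Gamma$ and at the outer points. Hence
$$|\e|\,\|\p_tD\|\le C\delta\|D\|+Cq\,e^{-c/|\e|}.$$
Gronwall's inequality and \eqref{init} give $\|D\|\le Cq|\e|^{-1}e^{(C\delta-c)/|\e|}$. Choose $\delta$ with $C\delta\le c/2$, and then choose $\e_0$ so small that this bound is below $|\e|/2$. Then $\|D\|$ never reaches $|\e|$. So the solution exists for all $(t,q)\in[0,1]^2$, and $\|D\|\le Cq\,e^{-c/|\e|}$ with a smaller $c$.

{\it Step 5: the partition function.} Identity \eqref{bil} extends to $[0,1]^2$ by analyticity. At $t=1$,
$$\Bigl|W-\sum_{d=1}^nq^dd^2f_d(0)\Bigr|=\Bigl|\sum_l(D_l)_{12}\Bigr|\le C\|D\|\le Cq\,e^{-c/|\e|}.$$
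On any interval $[0,q_1)\subset[0,1]$ without zeros of $Z$, equation \eqref{bil} integrates to
$$\e^2\log Z(V;\e,q)=\int_0^q\log\Bigl(\frac qp\Bigr)\,W(p)\,\frac{dp}p .$$
The right side stays bounded as $q\to q_1$, so $Z\ne0$ at $q_1$. Thus $Z$ has no zeros on $[0,1]$, and $q=1$ gives the estimate.
\end{proof}

\subsection{Proof of Theorem~\ref{T3}}
Lemma~\ref{L2} and Cauchy's inequality give
$$|\F_{g,d}(V)|\le Cq_*^{-d}\bigl((d+2)/\eta\bigr)^{2g}.$$
Since $\sum_dq_*^{-d}(d+2)^{2g}\le C^{g+1}(2g)!$, the series $\F_g$ converges and $|\F_g|\le C^{g+1}(2g)!$.

Let $|\e|\le\e_0$ and $y_d=(d+2)|\e|/\eta$. For $d\le n$ we have $y_d\le\frac12$, so
$$\Bigl|f_d(0)-\sum_{g<h}\e^{2g}\F_{g,d}\Bigr|\le Cq_*^{-d}y_d^{2h}.$$
For $d>n$ we have $y_d>\frac12$, so $\sum_{g<h}|\e^{2g}\F_{g,d}|\le Cq_*^{-d}(2y_d)^{2h}$. Sum these bounds over $d$, and use Proposition~\ref{P2} together with $e^{-c/|\e|}\le(2h)!\,(|\e|/c)^{2h}$. This gives \eqref{free}.

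Let $|\e|\ge\e_0$. The exponent in \eqref{Z} has modulus at most $2\delta|\mu|/|\e|$. Hence, for $q\in[0,1]$,
$$|e^{-q/\e^2}Z-1|\le e^{|\e|^{-2}}\Bigl(\exp\bigl(|\e|^{-2}e^{2\delta/|\e|}\bigr)-\exp|\e|^{-2}\Bigr)\le C\delta|\e|^{-3}.$$
After decreasing $\delta$, we get $Z\neq0$ and $|\e^2\log Z|\le C$. Now \eqref{free} follows from the bound on $\F_g$. This proves (a).

For (b) we use the Nevanlinna--Sokal theorem \cite{S}: {\it if $f$ is holomorphic in a disc $\re(e^{i\theta}/\e)>T>0$, and $|f-\sum_{j<p}c_j\e^j|\le C^{p+1}p!\,|\e|^p$ there for all $p$, then $f$ is the Borel sum of $\sum c_j\e^j$ in the direction $\theta$.} Let $\theta$ be perpendicular to $\Lambda$. For $\e$ in such a disc, the lattice $\e\ZZ'$ does not meet $\Lambda$. So $\e^2\log Z$ is holomorphic there and satisfies \eqref{free}. The bounds for odd $p$ follow from those for even $p$. \qed

\subsection{Proof of Theorem~\ref{T2}}
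Let $V_\la(x)=1/(\la-x)$, so that $t_i=(i+1)!/\la^{i+2}$. For a functional $\Phi$, write $\nabla\Phi$ for its $k$th derivative at $V=0$ in the directions $V_{\la_1},\dots,V_{\la_k}$. Then
\begin{equation}\label{cum}
\nabla\F_g=H_k^{[g]},\qquad\nabla\bigl(\e^2\log Z(\,\cdot\,;\e,q)\bigr)=\e^{2-2k}H_k\Bigl(\frac{\la_1}\e,\dots,\frac{\la_k}\e;\frac{\sqrt q}\e\Bigr).
\end{equation}
The first identity is the definition of $H_k^{[g]}$. In the second, both sides are entire in $q$, because $Z(0;\e,q)=e^{q/\e^2}$. Their Taylor coefficients are rational in the $\la_j$, and have the same expansions at infinity by \eqref{DYZ} and \eqref{OP}. So they are equal.

Take $U=\CC\setminus\K_{r'}$ with $r<r'<1$. Let $V^\circ$ be equal to $V$ on $U$ and to $0$ elsewhere. Put
$$\Phi_1=\e^2\log Z(V^\circ;\e,1)-\sum_{g<h}\e^{2g}\F_g(V),\qquad\Phi_2=\e^2\log Z(V;\e,1)-\e^2\log Z(V^\circ;\e,1).$$
The functional $\Phi_1$ is holomorphic on the ball $\sup_U|V|<\delta$, and it is bounded by \eqref{free}. The functional $\Phi_2$ is holomorphic on the ball $\sup_{U\cup\e\ZZ'}|V|<\delta$, and $|\Phi_2|\le Ce^{-c/|\e|}$. For small $\e$ this follows from Proposition~\ref{P2}, since the $f_d(0)$ with $d\le n$ depend only on $V|_U$. For $|\e|\ge\e_0$ it follows from \eqref{free} with $h=0$.

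Suppose $|\Phi|\le M$ on a ball of radius $\delta$. Cauchy's inequality on the polydisc with radii $\delta/(k\|V_{\la_j}\|)$ gives
$$|\nabla\Phi|\le M\,k!\,(e/\delta)^k\prod_j\|V_{\la_j}\|.$$
For $\la\in\K_r$, the norm of $V_\la$ is at most $C$ in the case of $\Phi_1$, and at most $C+1/\dist(\la,\e\ZZ')$ in the case of $\Phi_2$. Adding the two bounds gives \eqref{unif}.

For (b), let $\theta$ be perpendicular to $\Lambda$ and let $\re(e^{i\theta}/\e)>1$. Then
$$\dist(\la_j,\e\ZZ')\ge|\la_j|\,|\e|\re(e^{i\theta}/\e)\ge2|\e| .$$
So $\HH_k$ is holomorphic in this disc, and for fixed $k$ the second term of \eqref{unif} is $O(e^{-c/(2|\e|)})$. The Nevanlinna--Sokal theorem applies. \qed

\subsection{Proof of Proposition~\ref{P1}}
(a) By the description of $\Omega$ in Section~\ref{s3}, the set $O$ contains a disc of non-real points on which $|\Omega|>1$. The residue of $z\mapsto H_1(z;z/\la)$ at $z=l$ is
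$$2\int_0^{l/\la}J_{l-\frac12}(2s)\,J_{l+\frac12}(2s)\,ds .$$
If the bound held, integration over $|z-l|=\frac14$ would make this residue $O(l^p)$ on the disc as $l\to+\infty$. Differentiating in $\la$ by Cauchy's formula, we would find that $J_{l-1/2}(2l/\la)J_{l+1/2}(2l/\la)$ grows at most polynomially at the centre. But Debye's formula \cite[\S10.41(ii),(iii)]{DLMF} gives $|J_n(2n/\la)|^{1/n}\to|\Omega(\la)|$, locally uniformly for $\la\notin\mathbb R$. This is a contradiction.

(b) By \eqref{Bser}, the part of degree $d$ in $\HH_1$ is $\frac{(2d-1)!}{d!^2}\prod_{j=1}^d\bigl(\la^2-(j-\frac12)^2\e^2\bigr)^{-1}$. All its Taylor coefficients in $\e^2$ are positive. The term $d=g+1$ alone gives $H_1^{[g]}\ge\la^{-4g-2}(g+\frac12)^{2g}\ge\la^{-4g-2}(2g)!$. \qed

\section{The Stokes jumps. Proof of Theorem~\ref{T4}}\label{s6}

Suppose first that $z$ is large and $\dist(z,\ZZ')\ge\frac14$. For $0<\kappa\le1$, Theorem~\ref{T1} reads
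$$B(z;\kappa z/\la)=E+\frac\kappa\la\sum_lN_l(\kappa l/\la)\,\frac z{z-l}\,.$$
We have $\frac z{z-l}=\sum_{j<p}(l/z)^j+(l/z)^p\frac z{z-l}$ and $\bigl|\frac z{z-l}\bigr|\le1+4|l|$. So $B$ has an expansion in $1/z$ whose remainder after $p$ terms is at most
\begin{equation}\label{gev}
C^{p+1}p!\,|z|^{-p},
\end{equation}
uniformly in $\kappa$. By \eqref{Bser}, the leading terms of $B_{11}$ and $B_{21}$ are $e^{\rho}/(2\sinh\rho)$ and $1/(2\sinh\rho)$, where $\rho$ is taken at $\la/\kappa$. The first has modulus at least $\frac12$. Therefore, at $s=\kappa z/\la$,
$$\p_s\log\bigl(s^{\frac12-z}J_{z-\frac12}(2s)\bigr)=-2\,\frac{J_{z+\frac12}(2s)}{J_{z-\frac12}(2s)}=-2\,\frac{B_{21}}{B_{11}}=-2e^{-\rho}+O(1/z).$$
Integrating from $s=0$ to $s=z/\la$ gives
$$J_{z-\frac12}(2s)=\frac{s^{z-\frac12}}{\Gamma(z+\frac12)}\exp\Bigl(z\bigl(\log\la-1-\tfrac12a_0\bigr)+O(1)\Bigr).$$
By Stirling's formula, $sN_z(s)=O(e^{-a_0z})$ on closed subsectors of $|\arg z|<\pi$. So the second term of \eqref{Bm} is $O(e^{-a_mz})$ for ${\rm Im}\,z\ge0$ and $O(e^{-a_{m+1}z})$ for ${\rm Im}\,z\le0$. It is exponentially small on closed subsectors of
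$$-\frac\pi2-\arg a_{m+1}<\arg z<\frac\pi2-\arg a_m .$$
Hence $B^{\langle m\rangle}$ has the same expansion as $B$ there, with the bound \eqref{gev}.

The second term of \eqref{Bm} has residue $-sN_l(s)$ at each positive $l\in\ZZ'$. So $B^{\langle m\rangle}$ is holomorphic in the sector, and the maximum principle extends the bound to the excluded discs. The sector contains the closed half-plane $\re(e^{i\beta}z)\ge0$, $z\neq0$, whenever $\arg a_m<\beta<\arg a_{m+1}$. The Nevanlinna--Sokal theorem gives the first assertion. The symmetry under $(z,s)\mapsto(-z,-s)$ is read off from \eqref{Bser}.

Borel summation in a fixed direction respects sums, products, and division by $\e$ of series without constant term. By \eqref{unif}, inserting the expansions of $B$ into $\HH_k$ yields $\sum_g\e^{2g}H_k^{[g]}$. This proves the last assertion. \qed

\section{Further remarks}\label{s7}

\subsection{Degree zero}
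The omitted degree-zero part of the one-point function is the asymptotic series of $\log z-\Gamma'(z+\frac12)/\Gamma(z+\frac12)$ at $z=\la/\e$ \cite[\S1.4]{DYZ}. Its Borel transform is singular at the nonzero points of $2\pi i\la\ZZ$. These lie on the rays used in Theorem~\ref{T2}(b), so this term has to be kept apart.

\subsection{What remains open}
Any sufficiently small values of finitely many couplings $t_0,\dots,t_p$ occur in Theorem~\ref{T3}(b). Indeed, one can take for $V$ a polynomial in the Riemann map of the plane slit along two distant rays of $\Lambda$. However, a nonconstant polynomial $V$ is unbounded, so it is not covered. If it is small on $U$, Theorem~\ref{T3}(a) applies after cutting it off outside $U$, and gives \eqref{free} in every direction. We do not prove Borel summability in that case. We have also not treated the descendants of the identity class.

\end{document}
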